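\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Replacement Paths in Directed Graphs\\ via Single-Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Lu reduced the replacement-paths problem on undirected graphs and on
directed acyclic graphs to the single-source shortest-paths problem in linear
time. We extend their reduction to all directed graphs with real weights. The
extension approximates the extra cost of every failure within a factor of
$1+\eps$. It uses $O(\log n)$ shortest-path computations on graphs of size
$O(m/\eps)$, and it remains exact and linear on the two classes of Lee and Lu.
For nonnegative weights this yields a deterministic
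$O(\eps^{-1}(m+n\log n)\log n)$-time algorithm, faster than Bernstein's by a
factor of $\log n\cdot\log(nW)$, where $W$ is the aspect ratio of the weights.
We also prove that an exact linear-time extension is impossible, even for planar
directed graphs, if weights are only added, subtracted, and compared. There the
problem requires $\Omega(n\log n)$ operations. This matches the running time of
Wulff-Nilsen's algorithm, whereas single-source shortest paths take $O(n)$ time.
\end{abstract}

\section{Introduction}

When a node or an edge of a shortest path fails, one wants to know how much longer
the best remaining path is. Let $G$ be an $n$-node $m$-edge directed graph with
real edge weights $w$ and no negative cycles. An undirected graph has nonnegative
weights, and each of its edges is regarded as two opposite directed edges. Let
$d_G(x,y)$, or $d(x,y)$, be the distance from $x$ to $y$. Let
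$P=(v_0,v_1,\ldots,v_p)$ be a given shortest path from $r=v_0$ to $s=v_p$.

A {\em failure} is a number $i\in\{\frac12,1,\frac32,\ldots,p-\frac12\}$. The graph
$G-i$ is $G$ without the node $v_i$ if $i$ is an integer, and $G$ without the edge
$v_{i-1/2}v_{i+1/2}$ otherwise. The {\em excess} of $i$ is
\[
D_i=d_{G-i}(r,s)-d_G(r,s).
\]
The {\em replacement-paths problem} has two versions.
\begin{itemize}
\item The {\em edge-avoiding version} asks for $d_{G-i}(r,s)$ for all non-integral
failures $i$.
\item The {\em node-avoiding version} asks for $d_{G-i}(r,s)$ for all integral
failures $i$.
\end{itemize}
Suppose that the distances from $r$ and to $s$ are given. Lee and
Lu~\cite[Theorems~1.1 and~1.2]{LL} showed that, on undirected graphs and directed
acyclic graphs, the first version takes $O(n+m)$ time, and the second takes $O(n+m)$
time plus one single-source shortest-paths (SSSP) computation. We give a reduction
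for all directed graphs that contains theirs as a special case. Its cost depends on
a parameter $m^*\le m$, defined in~\S\ref{sub:inverted}, which counts the edges in
the part of $G$ where their method does not apply.

\begin{theorem}\label{thm:upper}
Let $G$ be an $n$-node $m$-edge directed graph with real weights and no negative
cycles, let $P$ be a shortest $rs$-path of $G$, and let $0<\eps\le1$. Given $d(r,v)$
and $d(v,s)$ for all nodes $v$, numbers $\tilde D_i$ with
$D_i\le\tilde D_i\le(1+\eps)D_i$ for all failures $i$ can be computed
deterministically in $O(n+m+\eps^{-1}m^*\log n)$ time plus the following SSSP
computations.
\begin{enumerate}
\item For the node-avoiding version only, one computation on an $O(n)$-node
$O(m)$-edge graph. This graph is undirected (respectively, acyclic) if $G$ is.
\item If $m^*>0$, then $O(\log n)$ computations on directed graphs with nonnegative
weights, $O(n/\eps)$ nodes, and $O(m^*/\eps)$ edges.
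\end{enumerate}
If $m^*=0$, which is always the case for undirected graphs and directed acyclic
graphs, then $\tilde D_i=D_i$ for all failures $i$.
\end{theorem}

For nonnegative weights, $d(r,s)+\tilde D_i$ is in particular a
$(1+\eps)$-approximation of $d_{G-i}(r,s)$. With Dijkstra's algorithm~\cite{FT},
Theorem~\ref{thm:upper} computes these values in $O(\eps^{-1}(m+n\log n)\log n)$
time. With the algorithm of Duan, Mao, Mao, Shu, and Yin~\cite{DMMSY}, it does so in
$O(m\log^{5/3}n)$ time for fixed $\eps$. The previous bound, due to
Bernstein~\cite{Ber}, is $O(\eps^{-1}(m+n\log n)\log^2n\log(nW))$, where $W$ is the
ratio of the largest weight to the smallest. Our bounds do not depend on the
weights, and our error is measured against the excess rather than the whole
distance.

One would most like the exact linear-time reduction itself to hold for directed
graphs. Planar directed graphs are the natural first case. SSSP on them takes $O(n)$
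time~\cite{HKRS}, and the edge-avoiding version takes $O(n\log n)$ time by
Wulff-Nilsen~\cite{WN}. We show that this gap cannot be closed. Call an algorithm
{\em additive} if it accesses the weights only by adding, subtracting, and comparing
stored real numbers. All its other computation is free.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is an $n$-node planar directed graph with an
$rs$-path $P$ on which every deterministic additive algorithm for either version of
the replacement-paths problem needs $\Omega(n\log n)$ operations, for some
nonnegative weights under which $P$ is shortest. The same holds for computing the
weight of the second shortest simple $rs$-path.
\end{theorem}

The linear-time SSSP algorithm of~\cite{HKRS} is additive. Hence, for additive
algorithms, replacement paths are strictly harder than SSSP on planar directed
graphs. Table~\ref{tab} summarizes the bounds.

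\begin{table}[t]
\caption{Bounds for the replacement-paths problem. Here $S=m+n\log n$.}\label{tab}
\begin{center}\small
\begin{tabular}{|c||c|c|}
\hline
&previous&this paper\\
\hline\hline
exact, $O(n+m)$ time and $O(1)$ SSSP calls&undirected or acyclic~\cite{LL}&whenever $m^*=0$\\
\hline
directed graph, factor $1+\eps$&$O(\eps^{-1}S\log^2n\log(nW))$~\cite{Ber}&$O(\eps^{-1}S\log n)$\\
\hline
planar directed graph, exact&$O(n\log n)$~\cite{WN}&$\Omega(n\log n)$, additive\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Technical overview}

For Theorem~\ref{thm:upper}, we first run the reduction of Lee and Lu wherever it is
valid. The remaining detours are found by halving $P$ recursively. A constant number
of SSSP computations handles all detours that leave $P$ in one half and return in
the other. The difficulty is that both recursive calls may need the whole graph.

We pass a node $x$ to a subinterval of $P$ only under two conditions. Reaching $x$
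from the subinterval must be noticeably cheaper than reaching it from the left of
the subinterval. Returning from $x$ to the subinterval must be noticeably cheaper
than returning to its right. A detour that loses a node can be replaced by a
slightly heavier one that was handled {\em exactly} higher up in the recursion, so
errors do not accumulate. Moreover, let $A$ and $B$ be the costs of reaching $x$ and
returning from $x$. The ratio $B/(A+B)\in[0,1]$ grows by more than $\eps$ from one
interval that keeps $x$ to the next. Each level therefore has $O(1/\eps)$ copies of
$x$, whatever the weights are.

For Theorem~\ref{thm:lower}, we take a grid of side $O(k)$ whose shortest paths are
$k^2$ digital lines. We show that the incidence matrix of these lines has a minor of
absolute value $2^{\Omega(k^2\log k)}$. After a Fourier transform, the proof is an
inequality for an indefinite quadratic form, which gains a factor of $\sqrt2$ on
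each of $\log_2k$ levels.

The second shortest path is a single number, so an algorithm need not output the
weights of these lines. We force it to deal with them by wiring the grid into a
planar graph in which $\Theta(k^2)$ of the lines tie for second place. The
comparisons that come out equal must then span the tied lines, and so they inherit
the large minor. One operation can at most double the largest minor.

\subsection{Related work}

The structure of replacement paths in undirected graphs is due to Malik, Mittal, and
Gupta~\cite{MMG} and Nardelli, Proietti, and Widmayer~\cite{NPW}. Hershberger, Maxel,
and Suri~\cite{HMS} observed that this method often works on directed graphs and
that its failure can be detected. Our inverted nodes express the same idea, and the
treatment of easy failures in \S\ref{sec:prelim} follows~\cite{LL}.

On general weighted directed graphs, the exact problem is subcubic-equivalent to
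all-pairs shortest paths~\cite{VW}. Hershberger, Suri, and Bhosle~\cite{HSB} proved
an $\Omega(m\sqrt n)$ bound for the more restricted path-comparison algorithms. On
unweighted directed graphs, Harada and Terao~\cite{HT} recently obtained $O(m\sqrt n)$
time. For two failures in undirected graphs, see Nogler and Vassilevska
Williams~\cite{NV}.

Repeated halving of $P$ already appears in Bernstein's algorithm~\cite{Ber}.
G\'orkiewicz and Karczmarz~\cite{GK} maintain approximate distances under insertions
of edges at the source, which models a growing prefix of $P$, in
$O(\eps^{-1}m\log^2n\log(nW))$ time. Our two-sided pruning rule is what removes the
dependence on $W$ and the accumulation of error.

Eisenstat and Klein~\cite{EK} proved an $\Omega(n\log n)$ bound for computing the
multiple-source shortest-path trees of a planar graph. It concerns a much larger
output than ours. Our proof uses Morgenstern's determinant argument~\cite{Mor}, with
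singular values in the manner of Chazelle~\cite{Cha}. Our lines are consistent
digital segments of the kind defined by Christ, P\'alv\"olgyi, and
Stojakovi\'c~\cite{CPS}. Khanipov~\cite{Kha} gave lower bounds for summing along
other digital lines when subtraction is forbidden. Proving expansion with indefinite
quadratic forms is a standard method in dynamics (see Wojtkowski~\cite{Woj}). A grid
with L-shaped shortest paths, like our crossbar, was used by Abboud and
Dahlgaard~\cite{AD}.

\subsection{Road map}

Section~\ref{sec:prelim} reduces the replacement-paths problem to a problem about
routes. Section~\ref{sec:routes} solves that problem and proves
Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and
can be read independently. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We delete the nodes that are unreachable from $r$ or cannot reach $s$. A
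{\em candidate} is a triple $(a,b,z)$. It {\em covers} the failures $i$ with $a<i<b$,
and $z$ is its {\em value}. The following lemma is the row-minima algorithm of Lee
and Lu, applied with one row per failure and one column per candidate.

\begin{lemma}[{\cite[Lemma~3.1]{LL}}]\label{lem:rows}
Given $q$ candidates whose endpoints are multiples of $\frac12$ in $[0,p]$, the least
value of a candidate covering $i$ can be computed for all failures $i$ in $O(p+q)$
total time.
\end{lemma}

\subsection{Inverted nodes}\label{sub:inverted}

Let $x$ be a node off $P$.
\begin{itemize}
\item Let $\lambda(x)$ be the smallest $a$ such that some shortest $rx$-path consists
of $v_0,\ldots,v_a$ followed by nodes off $P$.
\item Let $\mu(x)$ be the largest $b$ such that some shortest $xs$-path consists of
nodes off $P$ followed by $v_b,\ldots,v_p$.
\end{itemize}
Let $\lambda(v_j)=\mu(v_j)=j$. To compute $\lambda$ in $O(n+m)$ time, search from
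$v_0,v_1,\ldots,v_p$ in turn, entering only unvisited nodes off $P$ and using only
edges $xy$ with $d(r,x)+w(xy)=d(r,y)$. The computation of $\mu$ is symmetric.

Node $x$ is {\em inverted} if $\mu(x)<\lambda(x)$. For a failure $i$, let $V_i$ consist
of the nodes $x$ off $P$ with $\mu(x)\le i\le\lambda(x)$. Failure $i$ is {\em hard} if
$V_i$ contains an inverted node, and {\em easy} otherwise. Let $X$ be the union of
$V_i$ over the hard failures $i$, and let $m^*$ be the number of edges with an endpoint
in $X$. The set $X$ consists of the inverted nodes and the nodes off $P$ for which
$\lambda(x)=\mu(x)$ is a hard failure. Thus the hard failures and $X$ can be found in
$O(n+m)$ time.

\begin{lemma}\label{lem:inverted}
If $G$ is undirected or acyclic, then $m^*=0$.
\end{lemma}

\begin{proof}
Suppose that $x$ is inverted, and let $a=\lambda(x)>b=\mu(x)$. Let $Q_1$ be the
$v_ax$-path and $Q_2$ the $xv_b$-path from the definitions. Together with the part of
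$P$ from $v_b$ to $v_a$ they form a closed walk, so $G$ is not acyclic.

Suppose that $G$ is undirected. By the minimality of $a$, following $P$ to $v_b$ and
then $Q_2$ backward does not give a shortest $rx$-path. Hence
$d(r,v_b)+w(Q_2)>d(r,v_a)+w(Q_1)$, and so $w(Q_2)>w(Q_1)$. The maximality of $b$ gives
$w(Q_1)>w(Q_2)$ in the same way, a contradiction.
\end{proof}

\subsection{A reduction to routes}\label{sub:reduction}

A {\em bridge} for failure $i$ is a walk $Q$ from a node $x$ to a node $y$ such that
$\lambda(x)<i<\mu(y)$, the walk has at least one edge and no edge of $P$, and its inner
nodes are off $P$. Its {\em value} is $d(r,x)+w(Q)+d(y,s)-d(r,s)$.

\begin{lemma}\label{lem:bridge}
Every bridge for $i$ has value at least $D_i$. If $D_i<\infty$, then some bridge for
$i$ with all inner nodes in $V_i$ has value $D_i$.
\end{lemma}

\begin{proof}
The shortest paths that define $\lambda(x)$ and $\mu(y)$ extend a bridge to an $rs$-walk
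of $G-i$. This gives the first statement.

For the second, take a shortest $rs$-path of $G-i$. Let $v_a$ be its last node on $P$
with $a<i$, and let $v_b$ be its next node on $P$. Then $b>i$, and the subpath from
$v_a$ to $v_b$ has no edge of $P$. On this subpath, let $x$ be the last node with
$\lambda(x)<i$, and let $y$ be the first node after $x$ with $\mu(y)>i$. The nodes
between $x$ and $y$ lie in $V_i$, and the part from $x$ to $y$ is a bridge of value at
most $D_i$.
\end{proof}

The bridges in the second statement are of three kinds.

\paragraph{Single edges.} Each edge $xy$ not on $P$ with $\lambda(x)<\mu(y)$ gives the
candidate with endpoints $\lambda(x),\mu(y)$ and the value of the bridge $xy$.

\paragraph{Longer bridges for easy failures.} If $i$ is easy, then all nodes of $V_i$
have $\lambda=\mu=i$. These sets $V_i$ are disjoint, and they are empty for
non-integral $i$. Let $G_0$ be the disjoint union of the induced subgraphs $G[V_i]$ over
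the easy failures, plus a new node $r_0$. Join $r_0$ to each $u\in V_i$ by an edge of
weight $\min\{d(r,x)+w(xu)\mid \lambda(x)<i\}$, if this is finite. The graph $G_0$ is
acyclic if $G$ is. If $G$ is undirected, then the new edges can be made undirected
without changing the distances from $r_0$. Each edge $uy$ with $u\in V_i$ and $\mu(y)>i$
gives the candidate
\[
\bigl(i-\tfrac12,\ i+\tfrac12,\ d_{G_0}(r_0,u)+w(uy)+d(y,s)-d(r,s)\bigr).
\]
The least of their values is the least value of a bridge of this kind for $i$.

\paragraph{Longer bridges for hard failures.} These have all inner nodes in $X$. Let
$c(xy)=d(r,x)+w(xy)-d(r,y)\ge0$, and let $H$ be $G[X]$ with the weights $c$.
\begin{itemize}
\item Each edge $xu$ of $G$ with $u\in X$ gives an {\em entry} at node $u$, with
{\em position} $\lambda(x)$ and cost $c(xu)$.
\item Each edge $uy$ of $G$ with $u\in X$ gives an {\em exit} at node $u$, with position
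$\mu(y)$ and cost $c(uy)+d(r,y)+d(y,s)-d(r,s)\ge0$.
\end{itemize}
A {\em route} from $a$ to $b$, where $a<b$, consists of an entry with position $a$, a
possibly trivial walk in $H$, and an exit with position $b$. It {\em spans} the failures
in $(a,b)$. Its cost is the sum of the three costs. The routes that span $i$ are exactly
the bridges for $i$ that have at least one inner node and have all inner nodes in $X$.
The weights $c$ telescope, so the cost of a route equals the value of the bridge.

\section{Approximate routes in logarithmically many rounds}\label{sec:routes}

Let $H$ have $n_H$ nodes, and let $m_H$ be the total number of its nodes, edges, entries,
and exits. All costs are nonnegative.

\begin{lemma}\label{lem:routes}
Using $O(p+\eps^{-1}m_H\log(p+1))$ time and $O(\log(p+1))$ SSSP computations on graphs
with nonnegative weights, $O(n_H/\eps)$ nodes, and $O(m_H/\eps)$ edges, one can compute
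$O(m_H\log(p+1))$ candidates with the following properties for every failure $i$.
\begin{enumerate}
\item If a candidate of value $z$ covers $i$, then some route of cost $z$ spans $i$.
\item If a route of cost $C$ spans $i$, then some candidate of value at most $(1+\eps)C$
covers $i$.
\end{enumerate}
\end{lemma}

\subsection{The algorithm}

Halve $\{0,1,\ldots,p\}$ recursively to obtain a binary tree of intervals of depth
$O(\log(p+1))$. Each interval $I$ receives a node set $X_I$ and two thresholds $L_I(x)$
and $U_I(x)$ for each $x\in X_I$. At the root, $X_I$ contains all nodes of $H$ and both
thresholds are $\infty$. An interval $I$ with left child $I_1$ and right child $I_2$ is
processed as follows, where $t=\max I_1$.
\begin{description}
\item[Step 1.] For each $J\in\{I_1,I_2\}$ and $x\in X_I$, compute the least cost $A_J(x)$
of reaching $x$ from an entry with position in $J$, and the least cost $B_J(x)$ of
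reaching an exit with position in $J$ from $x$. Both are computed in $H[X_I]$ and include
the cost of the entry or exit.
\item[Step 2.] For each entry at a node $u\in X_I$ with position $a\in I_1$ and cost $c$,
output $(a,\,t+1,\,c+B_{I_2}(u))$. For each exit at a node $u\in X_I$ with position
$b\in I_2$ and cost $c$, output $(t,\,b,\,A_{I_1}(u)+c)$. Discard infinite values.
\item[Step 3.] On $X_I$, let
\[
L_{I_1}=L_I,\qquad U_{I_1}=\min(U_I,B_{I_2}),\qquad
L_{I_2}=\min(L_I,A_{I_1}),\qquad U_{I_2}=U_I .
\]
\item[Step 4.] For each $J\in\{I_1,I_2\}$, let $X_J$ consist of the nodes $x\in X_I$ for
which $S_J(x)=A_J(x)+B_J(x)$ is finite and
\begin{equation}\label{eq:keep}
A_J(x)+\eps S_J(x)<L_J(x)\qquad\text{and}\qquad B_J(x)+\eps S_J(x)<U_J(x).
\end{equation}
\end{description}
Thus $U_J(x)$ is the minimum of $B_{K_2}(x)$ over the proper ancestors $K$ of $J$ whose
left child $K_1$ contains $J$. Likewise, $L_J(x)$ is the minimum of $A_{K_1}(x)$ over the
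proper ancestors $K$ whose right child $K_2$ contains $J$.

\subsection{Accuracy and size}

\begin{lemma}\label{lem:accuracy}
The candidates satisfy both properties of Lemma~\ref{lem:routes}.
\end{lemma}

\begin{proof}
A candidate $(a,t+1,z)$ comes from a route of cost $z$ from $a$ to a position at least
$t+1$. The other candidates are symmetric. This gives the first property.

Call a route from $a$ to $b$ {\em caught} at $K$ if $a\in K_1$, $b\in K_2$, and its nodes
lie in $X_K$. Step~2 at $K$ then outputs candidates with endpoints $(a,t+1)$ and $(t,b)$
whose values are at most the cost of the route. Together they cover $(a,b)$. It therefore
suffices to find, for every route $Q$ from $a$ to $b$ of cost $C$, a caught route of cost
at most $(1+\eps)C$ from some $a'\le a$ to some $b'\ge b$.

Let $I$ be the lowest interval containing $a$ and $b$. If the nodes of $Q$ lie in $X_I$,
then $Q$ is caught at $I$. Otherwise let $J\supseteq I$ be the highest interval such that
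some node $x$ of $Q$ is not in $X_J$. Split $Q$ at $x$ into a first part of cost $C_1$ and
a second part of cost $C_2$. All nodes of $Q$ belong to the set of the parent of $J$.
Hence $A_J(x)\le C_1$, $B_J(x)\le C_2$, and $S_J(x)\le C$.

So one of the inequalities in~(\ref{eq:keep}) fails. Suppose that the second does. Then
$B_{K_2}(x)\le C_2+\eps C$ for a proper ancestor $K$ of $J$ with $J\subseteq K_1$. The
first part of $Q$, followed by a walk and exit attaining $B_{K_2}(x)$, is a route caught
at $K$. It starts at $a$, ends to the right of $b$, and costs at most $(1+\eps)C$. The
other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:size}
Each node $x$ belongs to $X_J$ for fewer than $1+1/\eps$ intervals $J$ of any given depth.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be intervals of the same depth with $x\in X_J\cap X_{J'}$, where $J$ is
to the left of $J'$. Let $K$ be their lowest common ancestor. Write $A,B,S$ for
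$A_J(x),B_J(x),S_J(x)$, and define $A',B',S'$ from $J'$ in the same way. Restricting the
graph or the positions cannot decrease a cost, so
\[
L_{J'}(x)\le A_{K_1}(x)\le A\qquad\text{and}\qquad U_J(x)\le B_{K_2}(x)\le B'.
\]
By~(\ref{eq:keep}), $A-A'>\eps S'$ and $B'-B>\eps S$. In particular $A$, $B'$, $S$, and
$S'$ are positive. We have
\begin{align*}
AB'-A'B&=A(B'-B)+B(A-A')>\eps(AS+BS'),\\
AB'-A'B&=A'(B'-B)+B'(A-A')>\eps(A'S+B'S').
\end{align*}
The first bound is at least $\eps SS'$ if $S\ge S'$, and the second is at least $\eps SS'$
if $S'\ge S$. Therefore
\[
\frac{B'}{S'}-\frac BS=\frac{AB'-A'B}{SS'}>\eps .
\]
All these ratios lie in $[0,1]$, and the lemma follows.
\end{proof}

\subsection{Proving Lemma~\ref{lem:routes} and Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:routes}]
Process the intervals depth by depth. By Lemma~\ref{lem:size}, scanning the edges, entries,
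and exits at the nodes of all sets $X_I$ of one depth takes $O(m_H/\eps)$ time. Take the
disjoint union of the graphs $H[X_I]$, or of their reverses, and add a source joined to the
relevant entries or exits. Four SSSP computations on such graphs carry out Step~1 for the
whole depth. Each entry and each exit produces at most one candidate per depth, and there
are $O(p)$ intervals in all. Lemma~\ref{lem:accuracy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Collect the candidates of the first two kinds in~\S\ref{sub:reduction}. If $m^*>0$, add
those of Lemma~\ref{lem:routes}, where $m_H=O(m^*)$. Let $\tilde D_i$ be the least value of
a candidate covering $i$, as computed by Lemma~\ref{lem:rows}. Every finite value of such a
candidate is the value of a bridge for $i$, so $\tilde D_i\ge D_i$ by
Lemma~\ref{lem:bridge}. The optimal bridge of Lemma~\ref{lem:bridge} is matched exactly if
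it is of the first or second kind, and within a factor of $1+\eps$ if it is of the third.
The third kind does not occur if $m^*=0$. The graph $G_0$ is used only for integral
failures. Lemma~\ref{lem:inverted} gives the claim about undirected and acyclic graphs.
\end{proof}

\section{A lower bound for planar directed graphs}\label{sec:lower}

On a fixed graph, an additive algorithm is a finite ternary tree. Its registers initially
hold the edge weights and any real constants. An operation either stores the sum or
difference of two registers, or compares two registers and branches on $<$, $=$, or $>$.
Each output is a register. We bound the depth of the tree from below.
Subsection~\ref{sub:grid} constructs a grid with a large minor, \S\ref{sub:graph} embeds it
in a replacement-paths instance, and \S\ref{sub:proof} proves Theorem~\ref{thm:lower}.

\subsection{A grid with a large minor}\label{sub:grid}

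Let $k$ be a power of two. The {\em grid} has nodes $(x,y)$ with $1\le x\le2k$ and
$0\le y\le k$. For $1\le y\le k$, {\em layer} $y$ consists of the {\em straight} edges
$(x,y-1)\to(x,y)$ and the {\em slanted} edges $(x,y-1)\to(x+1,y)$. The {\em rank} of layer
$y$ is the number in $\{0,\ldots,k-1\}$ obtained by reversing the $\log_2k$ bits of $y-1$.

For $1\le a\le k$ and $0\le j\le k$, {\em line} $(a,j)$ starts at $(a,0)$ and takes a slanted
edge in exactly the layers of rank less than $j$. It ends at $(a+j,k)$. Let $M$ be the
$0$--$1$ incidence matrix whose rows are the $k^2$ lines with $j<k$ and whose columns are the
fewer than $4k^2$ edges.

\begin{lemma}\label{lem:minor}
$M$ has a square submatrix whose determinant has absolute value $2^{\Omega(k^2\log k)}$.
\end{lemma}

The proof needs two lemmas. The first supplies the quadratic form.

\begin{lemma}\label{lem:form}
There is an absolute constant $R\ge4$ with the following property. For every
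$0<\omega\le1/R$ there is a function $\psi:\mathbb R\to[-1,\infty)$ of period
$\Lambda=2\pi/\omega$, with $\psi\le-\frac15$ on $[\frac14,\frac34]$, such that
\begin{multline}\label{eq:form}
2\psi(\tau)\,|x_0\cos\alpha+x_1\cos\beta|^2
+2\psi(\tau+\tfrac\Lambda2)\,|x_0\sin\alpha+x_1\sin\beta|^2\\
\le\sqrt2\,\bigl(\psi(2\tau)|x_0|^2+\psi(2\tau-1)|x_1|^2\bigr)
\end{multline}
for all complex $x_0,x_1$ and all real $\tau$ such that neither $2\tau$ nor $2\tau-1$ is
congruent to $0$ or $1$ modulo $\Lambda$. Here $\alpha=\omega\tau/2$ and
$\beta=\omega(1-\tau)/2$.
\end{lemma}

\begin{proof}
Let the {\em band} be $[0,1]+\Lambda\mathbb Z$, and let
\[
\eta(\tau)=\frac4{\omega^2}\,\sin\frac{\omega\tau}2\,\sin\frac{\omega(\tau-1)}2 .
\]
This function has period $\Lambda$. On $[0,1]$ it satisfies $-\tau(1-\tau)\le\eta(\tau)\le0$.
At distance $d>0$ from the band it satisfies $\eta\ge d^2/5$, because $\sin t\ge0.45\,t$ on
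$[0,2]$. The values of $\frac{\omega^2}4\eta$ at $\tau$, $\tau+\frac\Lambda2$, $2\tau$, and
$2\tau-1$ are, in this order,
\[
-\sin\alpha\sin\beta,\qquad \cos\alpha\cos\beta,\qquad
\sin2\alpha\,\sin(\alpha-\beta),\qquad \sin2\beta\,\sin(\beta-\alpha).
\]
Expanding the squares, whose cross terms cancel, gives the identity
\begin{multline}\label{eq:conserved}
2\eta(\tau)\,|x_0\cos\alpha+x_1\cos\beta|^2
+2\eta(\tau+\tfrac\Lambda2)\,|x_0\sin\alpha+x_1\sin\beta|^2\\
=\eta(2\tau)|x_0|^2+\eta(2\tau-1)|x_1|^2 .
\end{multline}

For $d>0$ and $0<u<1$, define
\[
\Gamma(d)=d^{-1/2}-(d+1)^{-1/2},\qquad \Phi(u)=u^{-1/2}+(1-u)^{-1/2}+1 .
\]
By substitution,
\begin{equation}\label{eq:refine}
\Gamma(2d)+\Gamma(2d+1)=\frac{\Gamma(d)}{\sqrt2},\qquad
\Phi(u)-\Gamma(1-u)=\frac{\Phi(u/2)}{\sqrt2}+1-\frac1{\sqrt2}.
\end{equation}
Let $\psi_0$ have period $\Lambda$, be equal to $-1/\Phi$ on $(0,1)$, be equal to $1/\Gamma(d)$
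at distance $d\in(0,R]$ from the band, and be zero elsewhere. Let
\[
\psi=\psi_0+\frac\eta{20},\qquad \rho=\sqrt2\,\psi_0+\frac{\sqrt2-1}{20}\,\eta .
\]
The stated bounds on $\psi$ follow from $\Phi\ge3$ on $(0,1)$ and $\Phi\le5$ on
$[\frac14,\frac34]$. Choose $R\ge4$ such that $(\sqrt2-1)d^2/100\ge2\sqrt2(d+1)^{3/2}$ for all
$d\ge R$. Since $1/\Gamma(d)\le2(d+1)^{3/2}$, we get
\begin{equation}\label{eq:rho}
\rho\ge\sqrt2/\Gamma(d)\quad\text{at every distance $d>0$ from the band.}
\end{equation}

Inequality~(\ref{eq:form}) is unchanged if $\tau$ is replaced by $\tau+\frac\Lambda2$ and $x_0$
is negated. It is also unchanged if $\tau$ is replaced by $1-\tau$ and $x_0,x_1$ are swapped.
So assume $\frac12-\frac\Lambda4\le\tau\le\frac12$. By hypothesis $\tau\notin\{0,\frac12\}$. As
$\Lambda\ge2\pi R\ge4R+3$, we have $\psi_0(\tau+\frac\Lambda2)=0$. Let
$Y=x_0\cos\alpha+x_1\cos\beta$. By~(\ref{eq:conserved}), it remains to prove
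\begin{equation}\label{eq:goal}
2\psi_0(\tau)|Y|^2\le\rho(2\tau)|x_0|^2+\rho(2\tau-1)|x_1|^2 .
\end{equation}

{\em Case 1: $\tau=-d<0$.} Both $2\tau$ and $2\tau-1$ lie in $[-\frac\Lambda2,0)$, outside the
band. If $d>R$, then the left side of~(\ref{eq:goal}) is zero and the right side is
nonnegative. If $d\le R$, then the distances of the two points from the band are $2d$ and
$2d+1$. The Cauchy--Schwarz inequality and~(\ref{eq:refine}) give
\[
\frac{2|Y|^2}{\Gamma(d)}\le\frac{2(|x_0|+|x_1|)^2}{\Gamma(d)}
\le\sqrt2\left(\frac{|x_0|^2}{\Gamma(2d)}+\frac{|x_1|^2}{\Gamma(2d+1)}\right),
\]
and~(\ref{eq:goal}) follows from~(\ref{eq:rho}).

{\em Case 2: $0<\tau<\frac12$.} Let $u=2\tau$, so that $\rho(u)<0$. Since
$\cos\alpha\ge\cos\beta>0$, we have $|x_0|\le|Y|/\cos\alpha+|x_1|$. By the Cauchy--Schwarz
inequality,
\[
|x_0|^2\le\left(\frac{\Phi(\tau)}{2\cos^2\alpha}+\frac{\Gamma(1-u)}{\sqrt2}\right)
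\left(\frac{2|Y|^2}{\Phi(\tau)}+\frac{\sqrt2\,|x_1|^2}{\Gamma(1-u)}\right).
\]
In view of~(\ref{eq:rho}), inequality~(\ref{eq:goal}) follows once we show
\begin{equation}\label{eq:last}
\frac{\sqrt2}{|\rho(u)|}\ge\frac{\Phi(\tau)}{\sqrt2\cos^2\alpha}+\Gamma(1-u).
\end{equation}
We have $|\rho(u)|/\sqrt2\le1/\Phi(u)+u(1-u)/20$ and
$u(1-u)\Phi(u)^2\le(\sqrt2+\frac12)^2<4$. Hence the left side of~(\ref{eq:last}) is at least
$\Phi(u)-\frac15$. We also have $\tan\alpha\le\omega\tau$, $\tau^2\Phi(\tau)\le1$, and
$\omega\le\frac14$. Hence the right side is at most
$\Phi(\tau)/\sqrt2+\frac1{16}+\Gamma(1-u)$. Now~(\ref{eq:last}) follows
from~(\ref{eq:refine}), because $\frac15+\frac1{16}<1-1/\sqrt2$.
\end{proof}

Let $z=e^{\ii\omega}$ and $f=(f_y^0,f_y^1)_{1\le y\le k}\in\mathbb C^{2k}$. Label the straight
edge with tail $(x,y-1)$ by $z^xf_y^0$ and the slanted edge with that tail by $z^xf_y^1$. The
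sum of the labels on line $(a,j)$ is $z^ag(j)$, where $g(j)$ is linear in $f$ and does not
depend on $a$.

\begin{lemma}\label{lem:frequency}
If $0<\omega\le1/R$, then there is a subspace of $\mathbb C^{2k}$ of dimension at least
$\omega k/(4\pi)$ on which $\sum_{j=0}^{k-1}|g(j)|^2\ge\frac1{10}\sqrt k\,\|f\|^2$.
\end{lemma}

\begin{proof}
Halve the layers recursively into {\em blocks}. Define $g(0),\ldots,g(h)$ for a block of $h$
layers in the same way as for the whole grid, using bit reversal within the block. For the
single layer $y$ we have $g(0)=f_y^0$ and $g(1)=f_y^1$. In a larger block, the first half has
the even ranks and the second half has the odd ranks. So the functions $g_0$ and $g_1$ of the
two halves satisfy
\begin{equation}\label{eq:rec}
g(j)=g_0(\lceil j/2\rceil)+z^{\lceil j/2\rceil}g_1(\lfloor j/2\rfloor).
\end{equation}

Fix $\theta^*\in\mathbb R/2\pi\mathbb Z$. The {\em frequencies} of the block of layers
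$y_0+1,\ldots,y_0+h$ are the $h$ solutions $\theta$ of
$h\theta\equiv\theta^*-\omega y_0\pmod{2\pi}$. The only frequency of layer $y$ is
$\theta_y=\theta^*-\omega(y-1)$. Call layer $y$ {\em good} if
$\theta_y\in[\frac\omega4,\frac{3\omega}4]$ modulo $2\pi$. For a uniformly random $\theta^*$,
the expected number of good layers is $\omega k/(4\pi)$. Choose $\theta^*$ such that at least
this many layers are good and no block has frequency $0$ or $\omega$. The latter condition
excludes only finitely many values. Our subspace consists of the vectors $f$ with
$f_y^1=e^{\ii\theta_y}f_y^0$ for all $y$ and $f_y^0=0$ for all $y$ that are not good.

We claim that for such $f$ each block has coefficients $\hat g(\theta)$ with
\[
g(j)=h^{-1/2}\sum_\theta\hat g(\theta)e^{\ii\theta j}\qquad(0\le j\le h),
\]
where the sum is over its frequencies. For a single layer, take $\hat g(\theta_y)=f_y^0$. The
frequencies of a larger block form pairs $\{\varphi,\varphi+\pi\}$. As the pair varies,
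$2\varphi$ runs once through the frequencies of the first half, and $2\varphi-\omega$ runs once
through those of the second. Write $\varphi=\omega\tau$, define $\alpha$ and $\beta$ as in
Lemma~\ref{lem:form}, and let $x_0=e^{\ii\alpha}\hat g_0(2\varphi)$ and
$x_1=e^{\ii\beta}\hat g_1(2\varphi-\omega)$. Checking even and odd $j$ separately shows
that~(\ref{eq:rec}) is satisfied by
\[
\hat g(\varphi)=\sqrt2\,(x_0\cos\alpha+x_1\cos\beta),\qquad
\hat g(\varphi+\pi)=-\ii\sqrt2\,(x_0\sin\alpha+x_1\sin\beta).
\]
This proves the claim by induction.

Let the {\em energy} of a block be $\sum_\theta\psi(\theta/\omega)|\hat g(\theta)|^2$. Summing
(\ref{eq:form}) over the pairs shows that the energy of a block is at most $\sqrt2$ times the
total energy of its halves. The total energy of the single layers is at most
$-\frac15\sum_y|f_y^0|^2=-\frac1{10}\|f\|^2$. So the energy of the whole grid is at most
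$-\frac1{10}\sqrt k\,\|f\|^2$. By $\psi\ge-1$ and Parseval's identity, it is also at least
$-\sum_{j=0}^{k-1}|g(j)|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
There are $\Omega(k)$ numbers $z=e^{\ii\omega}$ with $z^k=1$ and
$\frac1{2R}\le\omega\le\frac1R$. For each of them, choose $f_z$ in the subspace of
Lemma~\ref{lem:frequency}, and let $g_z$ be the corresponding function. Let $\xi$ be the sum of
the resulting edge labelings. By the orthogonality of the characters $x\mapsto z^x$,
\[
\|\xi\|^2\le2k\sum_z\|f_z\|^2,\qquad
\|M\xi\|^2=k\sum_z\sum_{j<k}|g_z(j)|^2\ge\frac{k\sqrt k}{10}\sum_z\|f_z\|^2 .
\]
The second inequality shows that $(f_z)_z\mapsto\xi$ is injective. Thus
$\|M\xi\|^2\ge\frac1{20}\sqrt k\,\|\xi\|^2$ on a subspace of dimension $q=\Omega(k^2)$, and $M$
has $q$ singular values whose squares are at least $\sqrt k/20$.

By the Cauchy--Binet formula, the sum of the squares of the $q\times q$ minors of $M$ is the
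$q$-th elementary symmetric function of the squared singular values. It is therefore at least
$(\sqrt k/20)^q$. There are at most $2^{5k^2}$ minors, so one of them has absolute value
$2^{\Omega(k^2\log k)}$.
\end{proof}

\subsection{A planar instance with many ties}\label{sub:graph}

\paragraph{The core.} Give each straight edge of the grid weight $1$, and each slanted edge
weight $1$ plus the rank of its layer. Line $(a,j)$ is then the unique shortest path between its
ends, and its weight is $k+j(j-1)/2$.

Below the grid, place a {\em crossbar} with nodes $\langle x,b\rangle$ for $1\le x\le2k+1$ and
$1\le b\le k$. For $x\le2k$ it has vertical edges $\langle x,b\rangle\to\langle x,b+1\rangle$ of
weight $0$ and horizontal edges $\langle x,b\rangle\to\langle x+1,b\rangle$ of weight $k+1-b$.
The unique shortest path from $\langle x,1\rangle$ to $\langle2k+1,b\rangle$ goes down to row $b$
and then along that row. Its weight is $(k+1-b)(2k+1-x)$.

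Add a {\em link} $(x,k)\to\langle x,1\rangle$ for each $x\le2k$. The result is the {\em core}.
Its {\em input} $a$ is $(a,0)$ and its {\em output} $b$ is $\langle2k+1,b\rangle$, for
$1\le a,b\le k$. The core is planar, with inputs $1,\ldots,k$ and outputs $1,\ldots,k$ in this
cyclic order on its outer face.

The {\em canonical passage} $(a,j)$ follows line $(a,j)$, the link at $x=a+j$, and the shortest
crossbar path to output $a$. Apart from the link, its weight is
\[
k+\tfrac12(x-a)(x-a-1)+(k+1-a)(2k+1-x)=F(a)+F'(x)
\]
for integer-valued functions $F$ and $F'$, because the terms in $ax$ cancel. Fix a positive
integer $C$ that is at least all values of $F$ and $F'$, and give the link at $x$ weight
$C-F'(x)$. Every canonical passage from input $a$ now has weight $C+F(a)$. Every other path in
the core from input $a$ to output $a$ is heavier by at least $1$.

\paragraph{The path.} Draw $P=(u_1,u_1^\circ,u_1',\ldots,u_k,u_k^\circ,u_k')$ from left to right
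on a horizontal line, with $r=u_1$ and $s=u_k'$. From each $u_a$, draw {\em departure ray} $a$
up and to the left at $45^\circ$, directed away from $P$. From each $u_b'$, draw
{\em arrival ray} $b$ up and to the right at $45^\circ$, directed toward $P$. Make every crossing
of two rays a node, and end the rays at new nodes on a large semicircle. All these edges,
including those of $P$, have weight $0$.

Along the semicircle, departure rays $1,\ldots,k$ and then arrival rays $1,\ldots,k$ appear in
this order. So the core can be drawn outside the semicircle, and the following edges can be
added without crossings, where $Z=2C+1$.
\begin{itemize}
\item An edge of weight $(k-a)Z+C-F(a)$ from the end of departure ray $a$ to input $a$.
\item An edge of weight $bZ$ from output $b$ to the start of arrival ray $b$.
\item A {\em bypass} edge from $r$ to $s$ of weight $T=kZ+2C$, drawn below $P$.
\end{itemize}
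The graph is planar, has $\Theta(k^2)$ nodes, and has nonnegative weights. The
{\em canonical path} $(a,j)$ follows $P$ to $u_a$, departure ray $a$, canonical passage $(a,j)$,
arrival ray $a$, and $P$ from $u_a'$. It is simple, avoids $u_a^\circ$, and has weight $T$.

Call the grid edges and the horizontal crossbar edges {\em variable}. Each has weight at least
$1$. We add to their weights a real vector $\xi$ with $\|\xi\|_1<1$, which keeps $P$ shortest.
Let $N$ be the incidence matrix of the canonical paths and the variable edges, with rows
$N_{a,j}$. Let $\delta(\xi)$ be the least weight of a simple $rs$-path other than $P$.

\begin{lemma}\label{lem:delta}
We have $\delta(\xi)=T+\min\{0,\ \min_{a,j}N_{a,j}\xi\}$. This is also the least output of either
version of the replacement-paths problem.
\end{lemma}

\begin{proof}
The bypass and the canonical paths attain the terms of the minimum. Each of them avoids an inner
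node of $P$, and hence an edge of $P$. Every output is the weight of a simple $rs$-path other
than $P$. So it suffices to show that no such path is lighter than the stated minimum.

Any such path other than the bypass leaves $P$ for the first time at some $u_i$ and next meets
$P$ at some $u'_{i'}$ with $i'\ge i$. Let $Q$ be the part in between. Every ray edge goes
leftward at $45^\circ$. Hence a path of ray edges cannot lead from $u_i$ to $u'_{i'}$. For the
same reason, it can lead from $u_i$ to the end of departure ray $a$ only if $a\le i$, and from
the start of arrival ray $b$ to $u'_{i'}$ only if $b\ge i'$. Thus $Q$ passes through the core,
and its first input $a$ and last output $b$ satisfy $a\le b$.

Consider the weights before $\xi$ is added. The edges into that input and out of that output
weigh at least $(k-a+b)Z$ together. If $a<b$, or if $Q$ uses another edge out of an output, then
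$Q$ weighs at least $(k+1)Z=T+1$. Otherwise $Q$ passes through the core once, from input $a$ to
output $a$. If the passage is not canonical, then $Q$ again weighs at least $T+1$. In all these
cases $Q$ weighs more than $T$ after $\xi$ is added. If the passage is the canonical passage
$(a,j)$, then $Q$ weighs $T+N_{a,j}\xi$ after $\xi$ is added.
\end{proof}

Canonical path $(a,j)$ uses exactly the horizontal edges of row $a$ with $x\ge a+j$. Call the
first of them its {\em own} edge. For any set $S$ of canonical paths, the submatrix of $N$ formed
by the rows in $S$ and their own edges is triangular with unit diagonal. In particular, $N$ has
full row rank.

\subsection{Proving Theorem~\ref{thm:lower}}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the largest power of two $k$ for which the graph of~\S\ref{sub:graph} has at most $n$ nodes,
and pad it with isolated nodes. By Lemma~\ref{lem:delta}, either version yields $\delta(\xi)$ with
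$O(k)$ further comparisons. So it suffices to show that an additive algorithm computing
$\delta(\xi)$ has depth $\Omega(k^2\log k)$.

At any node of the tree, each register is an affine function of $\xi$ whose linear part is
integral. The {\em test} of a comparison is the difference of the two compared functions. Let $S$
and $J$ be the rows and columns of the submatrix given by Lemma~\ref{lem:minor}. Regard $S$ as a
set of canonical paths, and let $N_S$ consist of the corresponding rows of $N$. The columns $J$ of
$N_S$ form the same submatrix.

Since $N$ has full row rank, the conditions
\[
N_S\,\xi=0,\qquad N_{a,j}\,\xi>0\ \text{ for all $(a,j)\notin S$},\qquad \|\xi\|_1<1
\]
define a nonempty relatively open subset of $\ker N_S$. The tree has finitely many tests. We can
therefore choose $\xi^*$ in this subset such that every test that vanishes at $\xi^*$ vanishes on
all of $\ker N_S$. Run the algorithm on $\xi^*$, and suppose that it performs $t$ operations. Let
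the rows of $E$ be the linear parts of the tests whose outcome is equality.

We claim that $\ker E=\ker N_S$. The choice of $\xi^*$ gives $\ker N_S\subseteq\ker E$.
Conversely, let $E\zeta=0$. For all real $\sigma$ near zero, the input $\xi^*+\sigma\zeta$ follows
the same branch of the tree, so the output is affine in $\sigma$. By Lemma~\ref{lem:delta}, for
$\sigma$ near zero the output is
\[
T+\min\Bigl\{0,\ \min_{(a,j)\in S}\sigma N_{a,j}\zeta\Bigr\}.
\]
This is affine near $\sigma=0$ only if $N_S\zeta=0$. The claim follows.

Hence $E$ has $|S|$ independent rows, forming a matrix $E'=KN_S$ with $K$ square and nonsingular.
On the own edges of $S$, the matrix $E'$ is integral and $N_S$ is unimodular. So $K$ is integral
and $|\det K|\ge1$. By Lemma~\ref{lem:minor}, the minor of $E'$ on the columns $J$ has absolute
value $2^{\Omega(k^2\log k)}$.

Finally we apply Morgenstern's argument~\cite{Mor}. List the linear parts of all registers and
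tests of the run as the rows of a matrix. The initial rows are unit vectors and zero vectors, so
their minors have absolute value at most $1$. Each operation appends the sum or difference of two
earlier rows. By multilinearity, this at most doubles the largest absolute value of a minor. Every
minor of $E'$ therefore has absolute value at most $2^t$, and
$t=\Omega(k^2\log k)=\Omega(n\log n)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The reduction of Lee and Lu extends to all directed graphs at the price of a factor of $1+\eps$ in
the excess and a factor of $O(\eps^{-1}\log n)$ in size. For additive algorithms, no extension can
be both exact and linear, even on planar graphs.

Two questions remain. First, we do not know whether the factor $\log n$ in
Theorem~\ref{thm:upper} is necessary for fixed $\eps$. Theorem~\ref{thm:lower} relies on exact
ties and says nothing about approximation. Second, Theorem~\ref{thm:lower} does not cover
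algorithms that multiply weights or inspect their bits. The exact problem on planar directed
graphs with integer weights might still be solvable in $o(n\log n)$ time on a word RAM.

\end{document}
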